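\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}

\title[Random feasibility by Cauchy--Schwarz]{Zero-one laws for random feasibility\\ by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $M\times N$ standard Gaussian matrix, $Q$ a subset of the Euclidean unit ball, and $E\subset\RR^M$ a set invariant under permutations of the coordinates. Altschuler proved that for every $q\in[2,\infty]$, the $\ell^q$-distance between $AQ$ and $E$ has variance at most
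\[
    \frac{C}{1+(\frac12-\frac1q)\log M}\,.
\]
We give a short, elementary proof with $C=4$. Talagrand's $L^1$-$L^2$ inequality is replaced by the Cauchy--Schwarz inequality, applied to three Gaussian matrices. No optimizer is identified, no derivative of a distance function is computed, and $q=\infty$ needs no separate treatment. The same proof removes the dependence on the number of blocks from Altschuler's theorem for block-symmetric constraints.
\end{abstract}

\maketitle

\section{Introduction}

Finding a signing of small discrepancy, fitting a perceptron, and solving an integer program all amount to asking whether a linear image of one set meets another. Altschuler \cite{Alt} introduced the following random model for such questions.

\begin{definition}[Margin]
Let $Q\subset\RR^N$ and $E\subset\RR^M$ be non-empty, and let $A\in\RR^{M\times N}$ have independent standard normal entries. For $q\in[2,\infty]$, the \emph{$\ell^q$-margin} is
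\[
    \M_q(A):=\inf_{\sigma\in Q}\,\inf_{y\in E}\,\|A\sigma-y\|_q\,.
\]
\end{definition}

Thus $\M_q(A)$ is the amount by which the constraint set $E$ must be thickened before it meets $AQ$. When its variance is small, the probability of feasibility rises from nearly zero to nearly one over a short range of thicknesses. The main theorem of \cite{Alt} says that this happens under a symmetry assumption alone. The purpose of this note is to prove that theorem simply.

\subsection{Main Results}

\begin{definition}
A set $E\subset\RR^M$ has \emph{permutation symmetry} if $PE=E$ for every $M\times M$ permutation matrix $P$.
\end{definition}

\begin{theorem}[Concentration of the margin; \cite{Alt}, with explicit constant]\label{thm:margin}
Suppose that $Q$ lies in the Euclidean unit ball of $\RR^N$ and that $E\subset\RR^M$ has permutation symmetry. Then for every $q\in[2,\infty]$,
\[
    \Var\M_q(A)\;\le\;\frac{1}{1+\frac14\big(\frac12-\frac1q\big)\log M}
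    \;\le\;\frac{4}{1+\big(\frac12-\frac1q\big)\log M}\,.
\]
\end{theorem}

Symmetry is used in just one step of the proof, and that step needs much less than the full symmetric group.

\begin{theorem}[Large orbits suffice]\label{thm:orbits}
Suppose that $Q$ lies in the Euclidean unit ball of $\RR^N$, and that $E\subset\RR^M$ is invariant under a group of coordinate permutations whose orbits in $\{1,\dots,M\}$ all have at least $m$ elements. Then for every $q\in[2,\infty]$,
\[
    \Var\M_q(A)\le\frac{1}{1+\frac14\big(\frac12-\frac1q\big)\log m}\,.
\]
\end{theorem}

This applies to a product of $k$ permutation-symmetric sets, each in dimension at least $m$. For such a product, the bound in \cite{Alt} has $\log(m^{1-2/q}/k)$ in the denominator, and it is of constant order once $k\ge m^{1-2/q}$. In Theorem~\ref{thm:orbits} the number of blocks plays no role.

The idea is easiest to see for $q=\infty$. The lengths of the rows of $\nabla\M_\infty(A)$ sum to at most one, so by symmetry each has mean at most $1/M$. Cauchy--Schwarz then shows that the gradients at two matrices with correlation $1/2$ are nearly orthogonal on average (Lemma~\ref{lem:triangle}). This forces the Hermite expansion of the margin to sit mostly at degrees of order at least $\log M$, where the Poincar\'e inequality has a factor of $\log M$ to spare (Lemma~\ref{lem:variance}).

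\subsection{Future Directions}
We do not address the polynomial rates for well-spread $Q$ that are asked for in \cite{Alt}. That paper also asks about Rademacher entries, where some further hypothesis is needed. Indeed, take $M$ odd, $Q=\{e_1\}$, and $E$ the set of sign vectors with positive sum. Then $\M_\infty$ equals $0$ or $2$ with equal probability. It would be interesting to find the right hypothesis.

\subsection{Notation}
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, viewing matrices as vectors in $\RR^{MN}$. The $i$th row of a matrix $D$ is $D_i$. Logarithms are natural. Two standard Gaussian vectors $X,Y$ in $\RR^n$ are \emph{half-correlated} if they are jointly Gaussian with $\EE\,XY^{\mathsf T}=\frac12 I$. Lipschitz functions are differentiable almost everywhere by Rademacher's theorem, and we set the gradient to zero on the remaining null set.

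\section{Applications and Previous Works}

\subsection{Discrepancy and Perceptron Models}
Take $Q=N^{-1/2}\{-1,1\}^N$. With $E=\{0\}$, the margin is the normalized $\ell^q$-discrepancy of $A$. With $E=[K,\infty)^M$, it measures the constraint violation in the binary perceptron. For fixed $q>2$, Theorem~\ref{thm:margin} and Chebyshev's inequality give a threshold window of width $O(1/\sqrt{\log M})$ in both cases, and likewise when $Q$ is the unit sphere. We refer to \cite{Alt} for these and other applications, and for the finer results known in particular models.

\subsection{Superconcentration}
The proof in \cite{Alt} has four ingredients:
\begin{enumerate}
    \item Talagrand's $L^1$-$L^2$ inequality \cite{Tal,Cha}, which is quoted;
    \item a formula for the gradient of the $\ell^q$-distance to a closed set;
    \item an envelope theorem, to differentiate the minimum over $Q$;
    \item an approximation of $q=\infty$ by finite $q$.
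\end{enumerate}
None of them is used below.

Several of the ideas that we use instead are known. Paouris and Valettas \cite[Section 2]{PV} bound the gradient of a permutation-invariant Lipschitz function in the dual norm and share the bound equally among the coordinates. This is the closest earlier argument to the first two steps of our proof. Grouping partial derivatives into blocks, here the rows, appears in the version of Talagrand's inequality due to Cordero-Erausquin and Ledoux \cite[Corollary 3]{CL1}. These two ideas together would already dispose of (2)--(4). They leave the main difficulty inside (1), which is proved in \cite{CL1} by integrating the hypercontractive inequality along the Ornstein--Uhlenbeck semigroup. We need only the single correlation $1/2$, where a direct argument is available. Playing low degrees against high degrees, as in Lemma~\ref{lem:variance}, goes back to Kahn, Kalai and Linial \cite{KKL}.

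\subsection{Hypercontractivity}
Lemma~\ref{lem:triangle} is not a new inequality. The third-moment bound in its proof is the $L^2\to L^3$ case of Nelson's theorem \cite{Nel}. We derive it from an equality in law and the Loomis--Whitney inequality for three functions \cite{LW,Fin}, which is Cauchy--Schwarz applied twice. We do not know a reference for this derivation. Related ones include Simon's combinatorial proof of the $L^2\to L^4$ case \cite{Sim}, the proofs on the discrete cube through Shearer's lemma \cite{FR,BT}, and the derivation of Nelson's theorem from Brascamp--Lieb inequalities \cite{CL2}.

\section{Preliminaries}

In this section $X,Y$ are half-correlated standard Gaussian vectors in $\RR^n$. The first lemma says that a function whose mass is carried by a small set has little correlation at $X$ and $Y$.

\begin{lemma}[Star--triangle bound]\label{lem:triangle}
For every bounded Borel function $h:\RR^n\to[0,\infty)$,
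\[
    \EE\,h(X)h(Y)\le\big(\EE\,h(X)\big)^{1/2}\big(\EE\,h(X)^2\big)^{3/4}.
\]
\end{lemma}

\begin{proof}
Let $Z,U,V,W$ be independent standard Gaussian vectors in $\RR^n$. The ``star'' and the ``triangle''
\[
    (Z+U,\;Z+V,\;Z+W)\qquad\text{and}\qquad(U+V,\;V+W,\;W+U)
\]
have the same law: both are centered Gaussian, with covariance $2I$ for each member and $I$ between distinct members. Put
\[
    g(x,y):=h\Big(\frac{x+y}{\sqrt2}\Big),\qquad u(x):=\EE\,g(x,W),\qquad r(x):=\big(\EE\,g(x,W)^2\big)^{1/2}.
\]
Replace the star by the triangle, and apply Cauchy--Schwarz first in $W$ and then in $(U,V)$:
\begin{align*}
    \EE\,u(Z)^3&=\EE\,g(Z,U)\,g(Z,V)\,g(Z,W)=\EE\,g(U,V)\,g(V,W)\,g(W,U)\\
    &\le\EE\,g(U,V)\,r(V)\,r(U)\le\big(\EE\,g(U,V)^2\big)^{1/2}\,\EE\,r(U)^2=\big(\EE\,h(X)^2\big)^{3/2}.
\end{align*}
Since $(Z+U)/\sqrt2$ and $(Z+V)/\sqrt2$ are half-correlated, one more application of Cauchy--Schwarz gives
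\[
    \EE\,h(X)h(Y)=\EE\,u(Z)^2\le\big(\EE\,u(Z)\big)^{1/2}\big(\EE\,u(Z)^3\big)^{1/2}.
\]
As $\EE\,u(Z)=\EE\,h(X)$, the lemma follows.
\end{proof}

The second lemma turns decorrelation of the gradient into a variance bound. It uses the textbook properties of the normalized Hermite polynomials $H_\alpha$, $\alpha\in\mathbb{Z}_{\ge0}^n$ (see \cite[Chapter 11]{OD}). They form an orthonormal basis of $L^2$ of the Gaussian measure, and
\begin{equation}\label{eq:hermite}
    (x_j-\partial_j)H_\alpha=\sqrt{\alpha_j+1}\,H_{\alpha+e_j},\qquad
    \EE\,H_\alpha(X)H_\beta(Y)=2^{-\deg H_\alpha}\,\mathbf 1_{\alpha=\beta}\,.
\end{equation}

\begin{lemma}[Variance from one correlation]\label{lem:variance}
For every Lipschitz function $f:\RR^n\to\RR$ and every $\lambda\ge0$,
\[
    (2+\lambda)\Var f(X)\le\EE\,|\nabla f(X)|^2+e^{\lambda}\,\EE\,\langle\nabla f(X),\nabla f(Y)\rangle\,.
\]
\end{lemma}

\begin{proof}
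Write $f=\sum_\alpha c_\alpha H_\alpha$, and let $w_d$ be the sum of $c_\alpha^2$ over all $\alpha$ with $\deg H_\alpha=d$. Gaussian integration by parts and the first identity in \eqref{eq:hermite} give $\partial_jf=\sum_{\alpha:\,\alpha_j\ge1}\sqrt{\alpha_j}\,c_\alpha H_{\alpha-e_j}$ in $L^2$. By orthonormality and the second identity,
\[
    \Var f(X)=\sum_{d\ge1}w_d\,,\qquad
    \EE\,|\nabla f(X)|^2=\sum_{d\ge1}d\,w_d\,,\qquad
    \EE\,\langle\nabla f(X),\nabla f(Y)\rangle=\sum_{d\ge1}d\,2^{1-d}w_d\,.
\]
Now compare coefficients. For $d\ge1$, the inequality $e^x\ge1+x$ gives
\[
    d+e^\lambda d\,2^{1-d}\;\ge\;d+e^{\lambda+1-d}\;\ge\;2+\lambda\,.\qedhere
\]
\end{proof}

\section{Concentration of the margin}

\begin{proof}[Proof of Theorem~\ref{thm:margin}]
Abbreviate $F:=\M_q$ and $s:=\frac12-\frac1q$. Let $p\in[1,2]$ be the exponent conjugate to $q$, so that $\frac1p=\frac12+s$.

\smallskip
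\emph{Step 1: the gradient.} For any matrices $A$ and $D$, the triangle inequality and the assumption $|\sigma|\le1$ give
\begin{equation}\label{eq:lip}
    |F(A+D)-F(A)|\le\sup_{\sigma\in Q}\|D\sigma\|_q\le\big\|\big(|D_1|,\dots,|D_M|\big)\big\|_q\,.
\end{equation}
In particular, $F$ is Lipschitz. Let $h_i(A)$ be the Euclidean length of the $i$th row of $\nabla F(A)$. At a point of differentiability, and for $t\in[0,\infty)^M$, differentiate $F$ in the direction $D$ whose $i$th row has length $t_i$ and points along the $i$th row of $\nabla F(A)$ (arbitrarily, if that row is zero). By \eqref{eq:lip}, we get $\sum_it_ih_i(A)\le\|t\|_q$. By duality of $\ell^p$ and $\ell^q$,
\begin{equation}\label{eq:dual}
    \sum_{i=1}^M h_i(A)^p\le1\,.
\end{equation}
Put $a_i:=\EE\,h_i(A)^p$. Since $h_i\le1$ and $1\le p\le2$, we have
\begin{equation}\label{eq:moments}
    \sum_i a_i\le1\,,\qquad \EE\,h_i(A)\le a_i^{1/p}\,,\qquad \EE\,h_i(A)^2\le a_i\,.
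\end{equation}

\smallskip
\emph{Step 2: symmetry.} If $P$ is a permutation matrix with $PE=E$, then $F(PA)=F(A)$, and hence $\nabla F(PA)=P\,\nabla F(A)$. Since $PA$ has the same law as $A$, it follows that $a_i=a_j$ whenever $Pe_i=e_j$. So all the $a_i$ are equal, and
\begin{equation}\label{eq:symmetry}
    \max_i a_i\le 1/M\,.
\end{equation}

\smallskip
\emph{Step 3: the variance.} By \eqref{eq:moments}, $\EE\,|\nabla F(A)|^2=\sum_i\EE\,h_i(A)^2\le1$. Let $B$ be half-correlated with $A$. Apply Lemma~\ref{lem:triangle} to each $h_i$, and then use \eqref{eq:moments} and \eqref{eq:symmetry}:
\[
    \EE\,\langle\nabla F(A),\nabla F(B)\rangle\le\sum_i\EE\,h_i(A)h_i(B)
    \le\sum_i a_i^{\frac1{2p}+\frac34}=\sum_i a_i^{1+\frac s2}\le M^{-s/2}\,.
\]
Lemma~\ref{lem:variance} with $\lambda=\frac s2\log M$ now gives $\big(2+\frac s2\log M\big)\Var F(A)\le2$, which is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
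Step 1 makes no use of symmetry. Step 2 shows that $i\mapsto a_i$ is constant on each orbit. Since $\sum_ia_i\le1$, this gives $\max_ia_i\le1/m$. Step 3 then applies with $M^{-s/2}$ replaced by $m^{-s/2}$ and with $\lambda=\frac s2\log m$.
\end{proof}

\end{document}
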